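# Counting in Calabi–Yau categories by linear algebra, with an application to Hall algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky and Haiden attach a linear map to each even-dimensional Calabi–Yau span of dg-categories over a finite field, and prove that this assignment is a functor. We reprove their theorem using one Mayer–Vietoris sequence, one annihilator and the orbit–stabilizer formula.

We also prove directly that their Hall algebra is associative, for every Hom-finite triangulated category of odd Calabi–Yau dimension, with no enhancement. Their explicit product formula needs a correction, which we supply. An example shows that the uncorrected product is not associative.

**Contents.** 1. Introduction. 2. Homotopy cardinality and Calabi–Yau spans. 3. Hall algebras.

## 1 Introduction

Many dg-categories in geometry and representation theory are periodic, and the usual weighted count of their objects is then undefined. Gorsky and Haiden [GH] showed that Calabi–Yau (CY) duality provides a substitute. This paper gives elementary proofs of two properties of their count:

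- it is compatible with composition of evenCY spans;
- it yields an associative Hall algebra for oddCY categories.

The first property is the main theorem. Its proof is in Section 2 and does not depend on Section 3.

### 1.1 Level 0: Homotopy cardinality

Homotopy cardinality [BaD, To] weights an object $x$ of a dg-category over $\mathbb F_q$ by $q^{-\sum_{i<0}(-1)^i\dim\operatorname{Ext}^i(x,x)}/|\operatorname{Aut}x|$. In the periodic case the sum in the exponent is infinite. The idea of [GH] is to use duality to replace it by a sum over a finite range of degrees.

To treat all CY dimensions together, let $\sum_{[a,b)}$ mean $\sum_{i=a}^{b-1}$ if $a\le b$, and $-\sum_{i=b}^{a-1}$ otherwise. Put
$$\langle x,y\rangle_{[a,b)}=\sum_{[a,b)}(-1)^i\dim\operatorname{Ext}^i(x,y).$$
For all integers $a,b$ and any sequence $(t_i)$,
$$\sum_{[a,b)}(-1)^i(t_i+t_{i+1})=(-1)^at_a-(-1)^bt_b.\tag{1}$$

### 1.2 Level 1: Calabi–Yau spans and Hall algebras

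Fix an even integer $n$. For a dg-category $\mathcal A$, let $\mathscr L_1(\mathcal A)$ be the $\mathbb C$-vector space on the isomorphism classes of objects of $H^0\mathcal A$. Let $f=(f',f''):\mathcal B\to\mathcal A'\times\mathcal A''$ be a span which is *proper*, meaning that $f'$ has finite fibers on isomorphism classes. For $x\in\mathcal B$ put
$$\gamma(f,x)=\langle x,x\rangle_{[0,n)}+\dim\operatorname{Ker}\big(\operatorname{Ext}^0(x,x)\to\operatorname{Ext}^0(fx,fx)\big).\tag{2}$$
Define $\mathscr L_1(f):\mathscr L_1(\mathcal A')\to\mathscr L_1(\mathcal A'')$ by the following sum over isomorphism classes:
$$\mathscr L_1(f)(a)=\sum_{x:\ f'x\cong a}\frac{|\operatorname{Aut}f'x|^{1/2}\,|\operatorname{Aut}f''x|^{1/2}}{|\operatorname{Aut}x|}\,q^{\frac12\gamma(f,x)}\,f''x.\tag{3}$$

The category $\mathsf{Span}^{n\mathrm{CY}}$ has $(n-1)$CY dg-categories as objects. Its morphisms are equivalence classes of proper spans admitting an $n$CY structure, composed by homotopy pullback.

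**Theorem 1.1** ([GH, Theorem 1.1]). *For every even $n$, $\mathscr L_1$ is a functor from $\mathsf{Span}^{n\mathrm{CY}}$ to $\mathbb C$-vector spaces.*

This is restated and proved as Theorem 2.2.

#### 1.2.1 Comparison with the original proof

The only earlier proof we know is that of [GH]. It reduces the theorem to a rank identity, which is Lemma 2.3 below, and that reduction is due to them. They make it using Toën's push–pull formula for homotopy types and a comparison between pullbacks of spaces and of their 1-truncations. They prove the identity by pasting four bicartesian squares of bimodules, which constructs the CY structure on the composite, and by an additivity lemma for the "defects" of such squares.

None of these tools is needed here. The reduction is the orbit–stabilizer formula. The identity follows by computing one kernel, as in the familiar "half lives, half dies" argument for manifolds with boundary. We use duality in a single pair of degrees for each span, and we use no CY structure on the composite.

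#### 1.2.2 Application: Hall algebras of oddCY triangulated categories

Now let $n$ be odd. For $\delta\in\operatorname{Ext}^1(z,x)$ in a triangulated category, choose a triangle $x\to y\to z\xrightarrow{\delta}x[1]$ and write $C(\delta)=y$. Put
$$d(\delta)=\operatorname{rk}\big(\operatorname{Hom}(y,z)\xrightarrow{\delta\circ}\operatorname{Ext}^1(y,x)\big)+\operatorname{rk}\big(\operatorname{Hom}(x,x\oplus z)\xrightarrow{\circ\delta}\operatorname{Ext}^1(z,x\oplus z)\big).$$

**Theorem 1.2.** *Let $\mathcal T$ be a Hom-finite $n$CY triangulated category over $\mathbb F_q$, with $n$ odd. The formula*
$$u_z\cdot u_x=\sum_{\delta\in\operatorname{Ext}^1(z,x)}q^{\frac12\left(\langle z,x\rangle_{[1,n)}-d(\delta)\right)}\,u_{C(\delta)}\tag{4}$$
*defines an associative unital $\mathbb C$-algebra with basis indexed by the isomorphism classes of $\mathcal T$. If $\mathcal T$ has an $n$CY dg-enhancement, this is the algebra that [GH] obtain by applying $\mathscr L_1$ to the span of exact triangles.*

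This combines Theorem 3.3 and Proposition 3.6. The case of triangulated categories without enhancement was left open in [GH]. Our argument is in the tradition of Peng–Xiao [PX] and Xiao–Xu [XX1, XX2], from whom we take the comparison of the two bracketings through the octahedral axiom. Xu–Chen [XC] treated odd-periodic categories by that method.

Formula (4) differs from the formula in [GH, Theorem 1.2] (arXiv version). There $d(\delta)$ is replaced by $r_1(\delta)+r_n(\delta)$, where
$$r_i(\delta)=\dim\big(\operatorname{Ext}^{i-1}(x,x)\,\delta+\delta\,\operatorname{Ext}^{i-1}(z,z)\big).$$
We show that $d(\delta)=k_1(\delta)+r_n(\delta)$, where
$$k_i(\delta)=\dim\operatorname{Ker}\big(\operatorname{Ext}^i(z,x)\to\operatorname{Ext}^i(y,y)\big)\ \ge\ r_i(\delta).$$
The inequality can be strict. The spectral sequence used in [GH, Section 3.2] need not degenerate at $E_2$, because of Massey products $\langle\delta,a,\delta\rangle$.

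Example 3.7 shows that the formula with $r_1$ in place of $k_1$ is not associative. Thus [GH, Theorem 1.2] is false as printed, while the algebra defined there through spans is associative and is given by (4). We do not revisit the results of [GH] on Drinfeld doubles and Legendrian links.

### Conventions

All categories are essentially small and linear over $\mathbf k=\mathbb F_q$, and each $\operatorname{Ext}^i(x,y)$ is finite-dimensional. Isomorphisms and automorphisms in a dg-category are taken in $H^0$. CY structures are weak right structures. Shifts of morphisms are omitted in compositions.

## 2 Homotopy cardinality and Calabi–Yau spans

The goal of this section is Theorem 1.1. Sections 2.1 and 2.2 unwind the definitions of CY functors and homotopy pullbacks, and Section 2.3 contains the proof. Throughout, $n$ is even.

### 2.1 Calabi–Yau structures on dg-functors

An $(n-1)$CY structure on $\mathcal A$ is an equivalence of bimodules $\mathcal A^\vee\simeq\mathcal A[n-1]$. It gives perfect pairings
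$$\operatorname{Ext}^i(a,a)\times\operatorname{Ext}^{n-1-i}(a,a)\to\mathbf k,$$
which are preserved by isomorphisms $a\cong a'$. The involution $i\mapsto n-1-i$ preserves the range of the sum $\sum_{[0,n)}$ and reverses parity. Hence
$$\langle a,a\rangle_{[0,n)}=0.\tag{5}$$

**Definition 2.1** ([BrD], [GH]). Let $\mathcal A$ be $(n-1)$CY. An **$n$CY structure** on $f:\mathcal B\to\mathcal A$ is a null-homotopy making
$$\mathcal B\xrightarrow{\ f\ }f^*\mathcal A\simeq f^*\mathcal A^\vee[1-n]\xrightarrow{\ f^\vee\ }\mathcal B^\vee[1-n]$$
a fiber sequence of bimodules. For a span, the target $\mathcal A'\times\mathcal A''$ carries the sum of the two pairings, one of them with its sign reversed.

On cohomology this gives an exact sequence
$$\operatorname{Ext}^n(x,x)^\vee\to\operatorname{Ext}^0(x,x)\xrightarrow{f}\operatorname{Ext}^0(fx,fx)\xrightarrow{f^\vee}\operatorname{Ext}^{n-1}(x,x)^\vee.$$
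Exactness at the second term shows that the last summand of (2) is the rank of the first arrow. So (2) and (3) agree with the definitions in [GH]. Exactness at the third term says
$$f\big(\operatorname{Ext}^0(x,x)\big)=f\big(\operatorname{Ext}^{n-1}(x,x)\big)^\perp.\tag{6}$$
The proof uses the CY hypotheses only through (5) and (6).

### 2.2 Homotopy pullbacks

Consider two composable spans
$$\mathcal A_1\xleftarrow{e_1}\mathcal B_1\xrightarrow{m_1}\mathcal A\xleftarrow{m_2}\mathcal B_2\xrightarrow{e_2}\mathcal A_2,$$
called $f_1$ and $f_2$. Let $f:\mathcal B\to\mathcal A_1\times\mathcal A_2$ be their composite. We use the standard model of the homotopy pullback $\mathcal B$, due to Drinfeld and Tabuada; see [BB, Section 4].

- An object is a triple $x=(x_1,x_2,\alpha)$, with $x_j\in\mathcal B_j$ and $\alpha:m_1x_1\to m_2x_2$ closed of degree $0$ and invertible in $H^0\mathcal A$.
- The complex $\operatorname{Hom}(x,x')$ is the homotopy fiber of the map
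$$\operatorname{Hom}(x_1,x_1')\oplus\operatorname{Hom}(x_2,x_2')\to\operatorname{Hom}(m_1x_1,m_2x_2'),\qquad(b_1,b_2)\mapsto\alpha'm_1(b_1)-m_2(b_2)\alpha.$$
- A morphism of $H^0\mathcal B$ is invertible if and only if its components $b_1,b_2$ are.

Fix $x$. Write $B^i$, $B_j^i$ and $A^i$ for the self-extensions of degree $i$ of $x$, $x_j$ and $m_1x_1$. Identify $m_1x_1$ with $m_2x_2$ by $\alpha$. The second item gives the Mayer–Vietoris sequence
$$\cdots\to A^{i-1}\to B^i\to B_1^i\oplus B_2^i\xrightarrow{m_1-m_2}A^i\to\cdots.\tag{7}$$
Let $c_i$ be the rank of $A^{i-1}\to B^i$.

The group $G=\operatorname{Aut}x_1\times\operatorname{Aut}x_2$ acts on the set $X$ of isomorphisms $m_1x_1\to m_2x_2$. By the second and third items, the isomorphism classes in $\mathcal B$ lying over $(x_1,x_2)$ are the orbits of this action. Also, $\operatorname{Aut}x$ is the full preimage in $B^0$ of the stabilizer $G_\alpha$. By (7),
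$$|\operatorname{Aut}x|=q^{c_0}\,|G_\alpha|.\tag{8}$$

### 2.3 Functoriality

**Theorem 2.2.** *The map $\mathscr L_1$ of an identity span is the identity. If $f_1,f_2$ are composable proper $n$CY spans with composite $f$, then $\mathscr L_1(f)=\mathscr L_1(f_2)\,\mathscr L_1(f_1)$.*

The proof rests on one dimension count.

**Lemma 2.3.** $\gamma(f,x)=\gamma(f_1,x_1)+\gamma(f_2,x_2)+2c_0$.

*Proof.* By (7), $\dim B^i=\dim B_1^i+\dim B_2^i-\dim A^i+c_i+c_{i+1}$. Taking the alternating sum and using (1) and (5) gives
$$\langle x,x\rangle_{[0,n)}=\langle x_1,x_1\rangle_{[0,n)}+\langle x_2,x_2\rangle_{[0,n)}+c_0-c_n.\tag{9}$$

Let $N\subseteq B^0$ and $N_j\subseteq B_j^0$ be the kernels of $f$ and $f_j$. Let $U_j\subseteq A^0$ be the image under $m_j$ of $\operatorname{Ker}(e_j|_{B_j^0})$. By (7), $N$ surjects onto
$$\{(b_1,b_2)\mid e_1b_1=0,\ e_2b_2=0,\ m_1b_1=m_2b_2\}$$
with kernel of dimension $c_0$. This space surjects onto $U_1\cap U_2$ with kernel $N_1\oplus N_2$.

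A vector $u\in A^0$ lies in $U_j$ exactly when the pair with outer component $0$ and middle component $u$ lies in $f_j(B_j^0)$. By (6), this says $U_j=m_j(B_j^{n-1})^\perp$. So $U_1\cap U_2$ is the annihilator of the image of $B_1^{n-1}\oplus B_2^{n-1}\to A^{n-1}$, and it has dimension $c_n$. Therefore
$$\dim N=\dim N_1+\dim N_2+c_0+c_n.\tag{10}$$
Add (9) and (10). ∎

*Proof of Theorem 2.2.* For an identity span, $\gamma=0$ by (5), so every weight in (3) is $1$.

For a composite, fix $x_1,x_2$ with $m_1x_1\cong m_2x_2\cong a$. By Lemma 2.3, (8) and the orbit–stabilizer formula,
$$\sum_{x\text{ over }(x_1,x_2)}\frac{q^{\frac12\gamma(f,x)}}{|\operatorname{Aut}x|}
=\sum_{\alpha\in X/G}\frac{q^{\frac12\gamma(f_1,x_1)+\frac12\gamma(f_2,x_2)}}{|G_\alpha|}
=|\operatorname{Aut}a|\cdot\frac{q^{\frac12\gamma(f_1,x_1)}}{|\operatorname{Aut}x_1|}\cdot\frac{q^{\frac12\gamma(f_2,x_2)}}{|\operatorname{Aut}x_2|},$$
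since $|X|=|\operatorname{Aut}a|$. Multiply by $|\operatorname{Aut}e_1x_1|^{1/2}|\operatorname{Aut}e_2x_2|^{1/2}$. The right side becomes the product of the weights of $x_1$ and $x_2$ in (3). Now sum over all such pairs $(x_1,x_2)$ with $e_1x_1$ in a given class. There are finitely many by properness. ∎

*Remark 2.4.* The statement of Theorem 1.1 presupposes that CY spans form a category (see [Ch] and [GH, Section 2.2]). The proof did not use this, since (3) makes sense for any proper span. It shows that the composition law holds for any two proper spans between $(n-1)$CY categories that satisfy (6) at every object.

## 3 Hall algebras

In this section $n$ is odd, and $\mathcal T$ is a triangulated category with isomorphisms $\operatorname{Hom}(x,y)^\vee\cong\operatorname{Hom}(y,x[n])$ natural in $x$ and $y$. Sections 3.1 and 3.2 prove associativity of (4). Section 3.3 compares it with the constructions of [GH].

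We abbreviate $\chi(x,y)=\langle x,y\rangle_{[1,n)}$. The involution $i\mapsto n-i$ shows that $\chi(x,y)=-\chi(y,x)$. Functions that are additive on direct sums are extended linearly to formal sums of objects.

### 3.1 Ranks attached to a triangle

For a triangle $x\to y\to z\xrightarrow{\delta}x[1]$, put $\partial\delta=x+z-y$ and
$$\lambda^i_\delta(w)=\operatorname{rk}\big(\operatorname{Ext}^{i-1}(w,z)\xrightarrow{\delta\circ}\operatorname{Ext}^i(w,x)\big),\qquad
\rho^i_\delta(w)=\operatorname{rk}\big(\operatorname{Ext}^{i-1}(x,w)\xrightarrow{\circ\delta}\operatorname{Ext}^i(z,w)\big).$$
We omit the superscript when $i=1$. Thus $d(\delta)=\lambda_\delta(y)+\rho_\delta(x+z)$. The long exact sequences give
$$\dim\operatorname{Ext}^i(w,\partial\delta)=\lambda^i_\delta(w)+\lambda^{i+1}_\delta(w),\qquad
\dim\operatorname{Ext}^i(\partial\delta,w)=\rho^i_\delta(w)+\rho^{i+1}_\delta(w).\tag{11}$$

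**Lemma 3.1.** $\chi(w,\partial\delta)=\rho_\delta(w)-\lambda_\delta(w)$.

*Proof.* By (11) and (1), the left side is $\lambda^n_\delta(w)-\lambda_\delta(w)$. The maps defining $\lambda^n_\delta(w)$ and $\rho_\delta(w)$ are dual to each other, so they have the same rank. ∎

**Lemma 3.2.** *For any triangles $x\to y\to z\xrightarrow{\alpha}x[1]$ and $x'\to y'\to z'\xrightarrow{\beta}x'[1]$, we have $\lambda_\alpha(\partial\beta)=\rho_\beta(\partial\alpha)$.*

*Proof.* In $Q=\operatorname{Hom}(x',z)$, let $P_1$, $P_2$ and $P$ be the images of $\operatorname{Hom}(x',y)$, $\operatorname{Hom}(y',z)$ and $\operatorname{Hom}(y',y)$. In $\operatorname{Ext}^1(z',x)$, let $I=\alpha\operatorname{Hom}(z',z)$ and $J=\operatorname{Hom}(x',x)\beta$.

The space $F(w)=\operatorname{Coker}\big(\operatorname{Hom}(w,y)\to\operatorname{Hom}(w,z)\big)\cong\alpha\operatorname{Hom}(w,z)$ has dimension $\lambda_\alpha(w)$. We have $F(x')=Q/P_1$ and $F(z')\cong I$.

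The map $F(z')\to F(y')$ has kernel $I\cap J$, because $J$ is the kernel of $\operatorname{Ext}^1(z',x)\to\operatorname{Ext}^1(y',x)$. It has cokernel $P_2/P$, because $P_2$ is the cokernel of $\operatorname{Hom}(z',z)\to\operatorname{Hom}(y',z)$. Hence
$$\lambda_\alpha(\partial\beta)=\dim Q-\dim P_1-\dim P_2+\dim P+\dim(I\cap J).$$
The same computation in $\mathcal T^{\mathrm{op}}$ gives $\rho_\beta(\partial\alpha)$. It exchanges $P_1$ with $P_2$ and $I$ with $J$, so the result is unchanged. ∎

### 3.2 Associativity

**Theorem 3.3.** *The product (4) is associative, with unit $u_0$.*

Fix objects $x_1,x_2,x_3$ and triangles
$$x_1\xrightarrow{\iota}y\xrightarrow{p}x_2\xrightarrow{\alpha}x_1[1],\qquad x_2\xrightarrow{\iota'}y'\xrightarrow{p'}x_3\xrightarrow{\alpha'}x_2[1].$$
Put $E=\operatorname{Ext}^1(x_3,x_1)$ and
$$V=\{\beta\in\operatorname{Ext}^1(x_3,y)\mid p\beta=\alpha'\},\qquad V'=\{\beta'\in\operatorname{Ext}^1(y',x_1)\mid\beta'\iota'=\alpha\}.$$
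By the long exact sequences, each of $V$ and $V'$ is nonempty exactly when $\alpha\alpha'=0$. The next lemma matches the two sets.

**Lemma 3.4.** *Suppose $\alpha\alpha'=0$.*

1. *We have $|V|=|E|\,q^{-\lambda_\alpha(x_3)}$ and $|V'|=|E|\,q^{-\rho_{\alpha'}(x_1)}$.*
2. *The maps $\beta\mapsto\beta p'$ on $V$ and $\beta'\mapsto\iota\beta'$ on $V'$ have the same image $\Theta\subseteq\operatorname{Ext}^1(y',y)$. Each has fibers of constant size over $\Theta$.*
3. *If $\beta p'=\iota\beta'$, then $C(\beta)\cong C(\beta')$, $\ \lambda_\alpha+\lambda_\beta=\lambda_{\alpha'}+\lambda_{\beta'}$ and $\rho_\alpha+\rho_\beta=\rho_{\alpha'}+\rho_{\beta'}$.*

*Proof.* (1) The set $V$ is a coset of $\iota E\cong E/\alpha\operatorname{Hom}(x_3,x_2)$. The set $V'$ is a coset of $Ep'\cong E/\operatorname{Hom}(x_2,x_1)\alpha'$.

(2) Both maps are affine, and both images are cosets of $\iota Ep'$. So it suffices to show that the images meet. Given $\beta\in V$, apply axiom TR3 to
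$$\begin{array}{ccccccc}
x_3[-1]&\xrightarrow{-\alpha'}&x_2&\xrightarrow{\iota'}&y'&\xrightarrow{p'}&x_3\\
\downarrow{\scriptstyle-\beta}&&\|&&&&\downarrow{\scriptstyle-\beta}\\
y&\xrightarrow{p}&x_2&\xrightarrow{\alpha}&x_1[1]&\xrightarrow{-\iota}&y[1].
\end{array}$$
This gives $\beta'$ with $\beta'\iota'=\alpha$ and $\iota\beta'=\beta p'$.

(3) Let $\theta=\beta p'=\iota\beta'$. The octahedral axiom for these two factorizations gives triangles
$$x_2\to C(\theta)\to C(\beta)\to x_2[1],\qquad C(\beta')\to C(\theta)\to x_2\to C(\beta')[1].$$
Up to sign, their last arrows are the composites
$$C(\beta)\to x_3\xrightarrow{\alpha'}x_2[1],\qquad x_2\xrightarrow{\alpha}x_1[1]\to C(\beta')[1].$$
These vanish because $\alpha'=p\beta$ and $\alpha=\beta'\iota'$. So $C(\beta)\oplus x_2\cong C(\beta')\oplus x_2$. We may cancel $x_2$, since the idempotent completion of a Hom-finite category is Krull–Schmidt.

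Let $H$ be either of the homological functors $\operatorname{Hom}(w,-)$ and $\operatorname{Ext}^1(-,w)^\vee$. Then
$$\operatorname{Ker}H\beta\subseteq\operatorname{Ker}H\alpha'=\operatorname{Im}Hp',\qquad\operatorname{Ker}H(\iota[1])=\operatorname{Im}H\alpha\subseteq\operatorname{Im}H\beta'.$$
Hence $\operatorname{rk}H\beta-\operatorname{rk}H\alpha'=\operatorname{rk}H\theta=\operatorname{rk}H\beta'-\operatorname{rk}H\alpha$. The two choices of $H$ give the two identities. ∎

*Proof of Theorem 3.3.* If $x=0$ or $z=0$, then (4) has a single term, with exponent $0$. So $u_0$ is a unit.

The product $u_{x_3}(u_{x_2}u_{x_1})$ is a sum over $\alpha$, $\alpha'$ and $\beta\in V$. The product $(u_{x_3}u_{x_2})u_{x_1}$ is a sum over $\alpha$, $\alpha'$ and $\beta'\in V'$. We show that the two sums agree for each fixed pair with $\alpha\alpha'=0$. Put
$$s=x_1+x_2+x_3,\qquad e=\chi(x_2,x_1)+\chi(x_3,x_1)+\chi(x_3,x_2).$$
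By Lemma 3.4(2) and (3), the isomorphism class $m=C(\beta)\cong C(\beta')$ and the number
$$D=(\lambda_\alpha+\lambda_\beta)(m)+(\rho_\alpha+\rho_\beta)(s)=(\lambda_{\alpha'}+\lambda_{\beta'})(m)+(\rho_{\alpha'}+\rho_{\beta'})(s)$$
depend only on $\theta=\beta p'=\iota\beta'\in\Theta$.

Expanding the definition of $d$, and then applying Lemma 3.2, we find
$$\begin{aligned}
D-d(\alpha)-d(\beta)&=\lambda_\alpha(x_3-\partial\beta)+\rho_\alpha(x_3)+\rho_\beta(\partial\alpha)=\lambda_\alpha(x_3)+\rho_\alpha(x_3),\\
D-d(\alpha')-d(\beta')&=\lambda_{\alpha'}(x_1-\partial\beta')+\rho_{\alpha'}(x_1)+\rho_{\beta'}(\partial\alpha')=\lambda_{\alpha'}(x_1)+\rho_{\alpha'}(x_1).
\end{aligned}$$
By Lemma 3.1 and the antisymmetry of $\chi$,
$$\begin{aligned}
\chi(x_2,x_1)+\chi(x_3,y)&=e+\lambda_\alpha(x_3)-\rho_\alpha(x_3),\\
\chi(x_3,x_2)+\chi(y',x_1)&=e+\rho_{\alpha'}(x_1)-\lambda_{\alpha'}(x_1).
\end{aligned}$$
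So the term of $\beta$ is $q^{\frac12(e-D)+\lambda_\alpha(x_3)}u_m$, and the term of $\beta'$ is $q^{\frac12(e-D)+\rho_{\alpha'}(x_1)}u_m$. By Lemma 3.4(1) and (2), both sums equal
$$\frac{|E|}{|\Theta|}\sum_{\theta\in\Theta}q^{\frac12(e-D(\theta))}\,u_{m(\theta)}.\qquad∎$$

### 3.3 Comparison with the algebra of Gorsky and Haiden

Fix a triangle $x\to y\to z\xrightarrow{\delta}x[1]$ and drop $\delta$ from the notation. Put $d_i=\lambda^i(y)+\rho^i(x+z)$, so that $d_1=d(\delta)$. By (11),
$$\dim\operatorname{End}(x\oplus z)-\dim\operatorname{End}(y)=d_0+d_1.\tag{12}$$
Recall $r_i$ and $k_i$ from Section 1.2.2. The space defining $r_i$ lies in the kernel defining $k_i$, since consecutive arrows of a triangle compose to zero. Hence $k_i\ge r_i$.

**Lemma 3.5.** $d_i=k_i+r_{n+1-i}$.

*Proof.* Factor the map defining $k_i$ as
$$\operatorname{Ext}^i(z,x)\to\operatorname{Ext}^i(y,x)\to\operatorname{Ext}^i(y,y).$$
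The first map has kernel of dimension $\rho^i(x)$, and its image is the kernel of restriction to $\operatorname{Ext}^i(x,x)$. The second map has kernel $K=\delta\operatorname{Ext}^{i-1}(y,z)$, of dimension $\lambda^i(y)$. So $k_i=\rho^i(x)+\lambda^i(y)-\dim K'$, where $K'$ is the restriction of $K$:
$$K'=\{\delta a\mid a\in\operatorname{Ext}^{i-1}(x,z),\ a\delta=0\}.$$
Now $\dim K'+\rho^i(z)$ is the rank of $a\mapsto(a\delta,\delta a)$. By duality this rank is $r_{n+1-i}$. ∎

Suppose $\mathcal T=H^0\mathcal C$ for a pre-triangulated dg-category $\mathcal C$. Let $\mu$ be the span that sends an exact triangle $t=(x\to y\to z)$ to $(z,x)$ and to $y$. In [GH, Section 3.2] the Hall product is defined to be $\mathscr L_1(\mu)$, taken in the even dimension $n+1$. Write $h_x$ for the standard basis of $\mathscr L_1(\mathcal C)$.

**Proposition 3.6.** *In the basis $u_x=|\operatorname{Aut}x|^{1/2}q^{-\frac12\dim\operatorname{End}x}\,h_x$, the product $\mathscr L_1(\mu)$ is given by (4).*

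*Proof.* The dg-category of exact triangles has the description of Section 2.2, with $\alpha$ replaced by an arbitrary closed morphism $\delta:z\to x[1]$. Thus there is a long exact sequence
$$\cdots\to\operatorname{Ext}^{i-1}(x,x)\oplus\operatorname{Ext}^{i-1}(z,z)\to\operatorname{Ext}^i(z,x)\to\operatorname{Ext}^i(t,t)\to\cdots,$$
in which the first map shown has rank $r_i$. The classes of $t$ with ends $(z,x)$ are the orbits of $G=\operatorname{Aut}x\times\operatorname{Aut}z$ on $\operatorname{Ext}^1(z,x)$, and
$$|\operatorname{Aut}t|=q^{\dim\operatorname{Hom}(z,x)-r_0}\,|G_\delta|.$$

The kernel in (2) consists of the classes coming from $\operatorname{Hom}(z,x)$ that vanish in $\operatorname{End}y$. Its dimension is $k_0-r_0$. By (1) and (5), applied with $n+1$ in place of $n$,
$$\langle t,t\rangle_{[0,n+1)}=\langle z,x\rangle_{[0,n+1)}-r_0+r_{n+1}.$$
Lemma 3.5 and duality now give
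$$\gamma(\mu,t)=\dim\operatorname{Hom}(z,x)+\chi(z,x)-\dim\operatorname{Hom}(x,z)+d_0-2r_0.$$
Replacing the sum over orbits in (3) by a sum over all $\delta$, we obtain
$$h_z\cdot h_x=\sum_\delta\frac{|\operatorname{Aut}y|^{1/2}}{|G|^{1/2}}\;q^{\frac12\left(\chi(z,x)+d_0-\dim\operatorname{Hom}(z,x)-\dim\operatorname{Hom}(x,z)\right)}\,h_y.$$
In the basis $u_x$, the coefficient of the term $\delta$ is therefore
$$q^{\frac12\left(\chi(z,x)+d_0-\dim\operatorname{End}(x\oplus z)+\dim\operatorname{End}y\right)}.$$
By (12), this equals $q^{\frac12(\chi(z,x)-d_1)}$. ∎

**Example 3.7** (The correction is necessary). Let $\mathcal T$ be the bounded derived category of finite-length modules over $R=\mathbf k[[\pi]]$. It has a 1CY enhancement, being the category of complexes supported at a rational point of an elliptic curve. For $n=1$, the formula of [GH, Theorem 1.2] reads
$$u_z*u_x=\sum_\delta q^{-r_1(\delta)}u_{C(\delta)}.$$
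Let $S=R/\pi$ and $M=R/\pi^2$, with generators $e$ and $g$. Put $x=S\oplus M$ and $v=q^{-1}$. Then
$$\operatorname{Ext}^1(S,x)=x/\pi x=\langle e,g\rangle,\qquad\operatorname{Ext}^1(S[1],x)=\operatorname{soc}x=\langle e,\pi g\rangle.$$
We compute the coefficient of $u_x$ in both bracketings of $u_S*u_{S[1]}*u_x$.

*First bracketing.* The $q-1$ nonzero elements of $\mathbf k\pi g$ have $r_1=1$ and cone $S^2$. The $q^2-q$ elements of $\operatorname{soc}x$ outside $\mathbf k\pi g$ have $r_1=2$ and cone $M$. Hence
$$u_{S[1]}*u_x=u_{x\oplus S[1]}+(1-v)u_{S^2}+(1-v)u_M.$$
The coefficients of $u_x$ in $u_S*u_{x\oplus S[1]}$, $u_S*u_{S^2}$ and $u_S*u_M$ are $0$, $1-v^2$ and $1$. So its coefficient in $u_S*(u_{S[1]}*u_x)$ is $(1-v)(2-v^2)$.

*Second bracketing.* Since $\operatorname{Ext}^2(S,S)=0$, we have $u_S*u_{S[1]}=u_z$ with $z=S\oplus S[1]$. Write $\delta=(\eta,\xi)\in x/\pi x\oplus\operatorname{soc}x$. If $\xi=0$, then $C(\delta)$ is not a module. Otherwise it is the extension of $S$ by $x/\mathbf k\xi$ given by the image of $\eta$.

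The space $W$ defining $r_1(\delta)$ is spanned by $\operatorname{End}(x)\delta$, $(\eta,0)$, $(0,\xi)$ and $(\xi\bmod\pi x,\,0)$. The classes with $C(\delta)\cong x$ are the following.

| $\xi$ | $\eta$ | number of classes | $W$ | $r_1$ |
|---|---|---|---|---|
| in $\mathbf k^\times\pi g$ | not in $\mathbf ke$ | $q(q-1)^2$ | $x/\pi x\oplus\mathbf k\xi$ | 3 |
| in $\mathbf k^\times\pi g$ | in $\mathbf k^\times e$ | $(q-1)^2$ | $\mathbf ke\oplus\mathbf k\xi$ | 2 |
| not in $\mathbf k\pi g$ | in $\mathbf ke$ | $q^2(q-1)$ | $\mathbf ke\oplus\operatorname{soc}x$ | 3 |

So the coefficient of $u_x$ in $(u_S*u_{S[1]})*u_x$ is $(1-v)(3-2v)$. The two coefficients differ by $(1-v)^3\neq0$, and $*$ is not associative.

In the middle row $k_1=4$, so (4) gives these classes the weight $q^{-3}$ instead of $q^{-2}$. The other weights above are unchanged, and both coefficients become $(1-v)(2-v^2)$.
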